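\documentclass[12pt]{article}
\usepackage{mathtools,fullpage,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\spo}{\mathring{\mathrm{s}}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\br}[2]{[\,#1\mid #2\,]}
\newcommand{\hf}{\tfrac12}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\caze}[2]{\smallskip\noindent\textbf{Case #1:} \textit{#2}}

\title{Slow-Coloring of Cacti and Graphs with Few Branch Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{slow-coloring game} on a graph $G$, Lister repeatedly marks a set
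of uncolored vertices and scores its size, and Painter colors an independent
part of that set. The total score under optimal play is the \emph{sum-color
cost} $\spo(G)$. Puleo and West found a recurrence that computes it in linear
time on forests. We compute it in linear time on all cacti, and in polynomial
time on larger classes that include the graphs of bounded cyclomatic number. We
also show that the recurrence for forests is valid in every graph, as a special
case of an exact rule for cut-edges. The main tool is that a subgraph attached
to one vertex by at most two edges behaves in one of only ten ways.
\end{abstract}

\section{Introduction}

The \emph{slow-coloring game} of Mahoney, Puleo, and West~\cite{MPW} measures
how long an adversary can delay a proper coloring of a graph $G$. In each round,
\emph{Lister} marks a nonempty set $M$ of uncolored vertices and scores $|M|$,
after which \emph{Painter} colors an independent subset of $M$. Play stops when
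nothing is left to color. Lister maximizes the total score and Painter minimizes
it. The value of the game is the \emph{sum-color cost} $\spo(G)$. The game
descends from online list coloring, introduced by Schauz~\cite{Sch} and
Zhu~\cite{Zhu}, where each vertex has a prescribed limit on how often it may be
marked.

Mahoney, Puleo, and West determined $\spo$ for paths, for the join of a clique
with an independent set, and for graphs with independence number $2$. Puleo and
West~\cite{PW} then settled all forests. Write $t_k=\binom{k+1}2$ for the $k$th
\emph{triangular number}, and let $u_r$ be the largest $k$ with $t_k\le r$. A
\emph{stem} is a vertex adjacent to at least one leaf and to at most one
non-leaf.

\begin{theorem}[Puleo--West~\cite{PW}]\label{thm:PW}
Let $v$ be a stem of a forest $G$, let $S$ be its set of leaf neighbors, and let
$r=|S|$. Then
\[
\spo(G)=\begin{cases}
\spo(G-S)+r+u_r&\text{if $r+1$ is triangular,}\\
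\spo(G-S-v)+r+1+u_r&\text{otherwise.}
\end{cases}
\]
Hence $\spo$ is computable in linear time on forests.
\end{theorem}

The complexity of computing $\spo$ on families larger than trees was left open
in~\cite{MPW}. A \emph{cactus} is a graph, not necessarily connected, in which
every block is a vertex, an edge, or a cycle.

\begin{theorem}[Main Theorem]\label{thm:main}
The sum-color cost of a cactus can be computed in linear time.
\end{theorem}

Call a vertex a \emph{branch vertex} if it has degree at least $3$ within some
block. The cacti are the graphs with no branch vertices.

\begin{theorem}\label{thm:branch}
For each fixed $k$, the sum-color cost can be computed in polynomial time on
graphs having at most $k$ branch vertices in each $2$-edge-connected component.
\end{theorem}

A graph obtained by adding $c$ edges to a forest has at most $2c$ branch
vertices, so Theorem~\ref{thm:branch} covers these graphs for every fixed $c$.
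Both algorithms rest on reduction rules that hold in all graphs. Say that a
vertex $a$ is \emph{critical} in a graph $A$ if attaching a new leaf at $a$
raises $\spo(A)$ by $2$.

\begin{theorem}\label{thm:all}
Let $G$ be any graph.

\noindent{\rm(a)} If $G$ consists of disjoint graphs $A$ and $B$ and one edge
$ab$ joining them, then $\spo(G)=\spo(A)+\spo(B)+1$ when $a$ is critical in $A$
and $b$ is critical in $B$. Otherwise $\spo(G)=\spo(A)+\spo(B)$.

\noindent{\rm(b)} The recurrence in Theorem~\ref{thm:PW} holds at every stem of
$G$.

\noindent{\rm(c)} The graphs with at most two distinguished vertices fall into
at most ten types with the following property. If $G$ arises from disjoint graphs
$A$ and $H$ by joining the distinguished vertices of $A$ to a vertex $v$ of $H$,
then $\spo(G)-\spo(A)$ depends only on $H$, $v$, and the type of $A$.
\end{theorem}

Unlike leaves, the cycles hanging at a vertex can be of several types, and they
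cannot simply be counted. Theorem~\ref{thm:star} gives the closed formula that
takes the place of $u_r$. The step of the algorithm that handles a long cycle
uses a finite table, whose size we have not tried to minimize.

Other work on $\spo$ has taken different directions. Gutowski et al.~\cite{GKM}
proved upper bounds for degenerate, planar, and outerplanar graphs, Morris and
Puleo~\cite{MP} proved lower bounds for highly connected graphs, and
Graves~\cite{Gra} found the value for powers of paths. We know of no earlier
polynomial-time algorithm even for graphs with one cycle.

Several of our tools have earlier sources. Comparing games by their effect in
all surroundings is standard in combinatorial game theory~\cite{Con,Mil}.
Lemma~\ref{lem:block} abstracts the proof of the edge-cut bound in~\cite{PW},
and Theorem~\ref{thm:star} extends the analysis of stars in~\cite{MPW,PW}.
Lemma~\ref{lem:thread} is a finite integer index argument in the sense of
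Bodlaender and van Antwerpen-de Fluiter~\cite{BF}.

\section{Basic Observations}

We will replace parts of a graph by small games that need not be graphs. In the
following definition, a hot reply should be pictured as one that colors a vertex
having a neighbor outside the part.

\begin{definition}
A \emph{game} is either an integer, regarded as a final score, or a position
with a finite nonempty set of \emph{moves} for Lister. A move is a finite set of
\emph{replies} for Painter. Each reply is a game and is labeled \emph{hot} or
\emph{cold}. For an integer $c$, the \emph{shift} $X+c$ is obtained by adding
$c$ to all final scores of $X$.

A move of $X$ may have \emph{idle} replies, which are cold replies $X+c$ with
$c>0$. We require every move to have a cold reply and a non-idle reply. We also
require the sequences of non-idle replies starting from $X$ to have bounded
length; the maximum is the \emph{height} of $X$.

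The \emph{value} of an integer is that integer. Otherwise
$\spo(X)=\max_M\min_{X'\in M}\spo(X')$, and the inner minimum is the \emph{value
of the move} $M$. This is defined by induction on height using the non-idle
replies. Including idle replies changes nothing, since their values exceed
$\spo(X)$.
\end{definition}

Let $\br XY$ be the game with one move, having cold reply $X$ and hot reply $Y$.
Let $X\wedge Y$ be the game with one move, having the two cold replies $X$ and
$Y$. Let $X\vee Y$ have all the moves of $X$ and of $Y$, where an integer $c$
contributes a move whose only reply is $c$, labeled cold.

\begin{definition}
A \emph{network} is a graph with a game at each node and a set of nodes called
\emph{ports}. It is played as follows. Lister \emph{marks} a nonempty set of
non-integer nodes by choosing a move at each. Painter chooses a reply at each
marked node so that the nodes with hot replies form an independent set. The
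combined reply is hot if the reply at some port is hot, and it is idle if all
its parts are idle. When all nodes carry integers, the final score is their sum.
We write $\pr XY$ for the value of the network with two adjacent nodes carrying
$X$ and $Y$.
\end{definition}

An uncolored vertex is the game $K=\br{K+1}{1}$. Placing $K$ at every vertex of
$G$ gives the slow-coloring game, so the two uses of $\spo$ agree.

\begin{observation}\label{obs}
Split the nodes of a network into two subnetworks $X$ and $Y$. The value of the
network is at least $\spo(X)+\spo(Y)$, with equality if every edge between the
parts has an end where no hot reply can ever occur. If the edges between the
parts are precisely those joining each port of $X$ to each port of $Y$, then the
value is $\pr XY$.
\end{observation}
\begin{proof}
Lister can finish one part before starting the other. When no conflict between
the parts is possible, Painter can answer optimally in each. The last statement
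restates the rules.
\end{proof}

A move that marks $X$ in the pair $X,Z$ is written $(M,N)$. Here $M$ is a move
of $X$, and $N$ is a move of $Z$ or the \emph{pass}, whose only reply is $Z$
itself, labeled cold. Since Lister could also play a move of $Z$ by itself, for
all $X$, $Z$, and $N$ we have
\begin{equation}\label{eq:reply}
\min_{Z'\in N}\pr X{Z'}\le\pr XZ .
\end{equation}
For a class $\cC$ of games closed under taking replies, write $X\le_\cC Y$ if
$\pr XZ\le\pr YZ$ for all $Z\in\cC$. When $\cC$ consists of all games, write
$X\le Y$. In that case, replacing $X$ by $Y$ at a node cannot lower the value of
any network.

\begin{lemma}\label{lem:compare}
{\rm(a)} Suppose that $X$ is not an integer and that, for all $Z\in\cC$, every
move $(M,N)$ of the pair $X,Z$ has value at most $\pr YZ$. Then $X\le_\cC Y$.

\noindent{\rm(b)} Always $\pr{X\wedge Y}Z=\min\{\pr XZ,\pr YZ\}$, and $X\vee Y$
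is a least upper bound of $X$ and $Y$ under $\le_\cC$.

\noindent{\rm(c)} Always $\spo(X)\le X$ and $\br XY\le X$. If $X\le X'$ and
$Y\le Y'$, then $\br XY\le\br{X'}{Y'}$.
\end{lemma}
\begin{proof}
For (a), use induction on the height of $Z$. It remains to consider a move $N$
made in $Z$ alone. Taking minima over its non-idle replies, its value is
$\min\pr X{Z'}\le\min\pr Y{Z'}\le\pr YZ$.

By (a) and \eqref{eq:reply}, a game with one move is at most each of its cold
replies. This gives $\br XY\le X$ and the upper bound on $\pr{X\wedge Y}Z$.
Lister attains the latter by playing the move of $X\wedge Y$ at once. The claims
about $X\vee Y$ and the monotonicity of $\br XY$ follow from (a) by comparing
corresponding moves. Finally, $\spo(X)\le X$ by Observation~\ref{obs}.
\end{proof}

Let $L=\br10$. By Lemma~\ref{lem:compare}, $0\le L\le1$. We therefore write
$c+\hf$ for the game $L+c$. Each $e\in\hf\mathbb Z$ is now a game of value
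$\lfloor e\rfloor$, and larger numbers are larger games.

\begin{definition}
A game is \emph{tame} if the following holds for the game and for every game $X$
reachable from it: all hot replies are integers, and each move of $X$ having a
hot reply also has a cold reply $X'$ with $X'\le X+1$. A \emph{$d$-piece} is a
network whose ports carry tame games, at most $d$ of which are not integers. A
\emph{hub} is a $1$-piece. We write $\preceq$ for $\le_\cC$ when $\cC$ is the
class of hubs, and we write $X\equiv Y$ when $X\preceq Y\preceq X$.
\end{definition}

The games $K$ and $L$ are tame. Thus a graph with $d$ distinguished vertices is
a $d$-piece. Cold replies in a $d$-piece are $d$-pieces, and hot replies are
$(d-1)$-pieces. A $0$-piece never has a hot reply.

\begin{lemma}\label{lem:block}
Let $X$ be a $d$-piece and $Z$ a game. Every move of $X$ has a cold reply $X'$
with $\pr{X'}Z\le\pr XZ+d$.
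\end{lemma}
\begin{proof}
At each marked port where a hot reply is available, choose the cold reply given
by tameness. These replacements raise $\pr XZ$ by at most $d$. The rest of the
move is a move or a pass in the resulting network, and all its replies are cold.
Answer it according to \eqref{eq:reply}.
\end{proof}

\section{Attachments by One or Two Edges}

Define
\[
P=\br1\hf,\quad Q=\br20,\quad T=\br2\hf,\quad
W=\br1{-\hf}\vee0,\quad R=\br2{-\hf}\vee0 .
\]
Note that $W=(T-1)\vee0$. The ten \emph{types} are $0$, $W$, $R$, $L$,
$P\wedge Q$, $P$, $Q$, $P\vee Q$, $T\wedge1$, and $T$. Each has value $0$.

\begin{lemma}\label{lem:chain}
With each inequality applying to all games inside braces,
\[
\{0,\,T-1\}\preceq W\preceq R\preceq L\preceq P\wedge Q\preceq\{P,Q\}
\preceq P\vee Q\preceq T\wedge1\preceq\{1,\,T\}.
\]
\end{lemma}
\begin{proof}
Suppose that Lister plays $\br we$ next to a hub. Painter can choose the hot
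reply $e$ and answer in the hub by Lemma~\ref{lem:block}. Hence
$\br we\preceq e+1$, by Lemma~\ref{lem:compare}(a). This gives $R\preceq L$ and
$Q\preceq1$. The other relations follow from Lemma~\ref{lem:compare}(b,c).
\end{proof}

Let $\cL_0=\mathbb Z$ and $\cL_1=\hf\mathbb Z$, and let $\cL_2$ consist of all
shifts of types. By Lemma~\ref{lem:chain}, any two members of $\cL_2$ are
comparable, except for the shifts of the pairs $\{P,Q\}$ and $\{1,T\}$. Since
$T\vee1=W+1$, each $\cL_d$ is closed under $\wedge$ and $\vee$, up to $\equiv$.

\begin{theorem}\label{thm:types}
For $d\le2$, every $d$-piece $A$ is equivalent to a member of $\cL_d$. In
particular, $A\equiv\tau+\spo(A)$ for some type $\tau$, called the \emph{type of
$A$}.
\end{theorem}
\begin{proof}
We use induction on height. The claim is clear when $d=0$ or $A$ is an integer.
Otherwise, shift so that $\spo(A)=0$. For each move $M$ of $A$, we find a game
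$C_M$ equivalent to a member of $\cL_d$ such that
\begin{enumerate}
\item[(i)] $C_M\preceq A$, and
\item[(ii)] for every hub $H$, each move $(M,N)$ of the pair $A,H$ has value at
most $\pr{C_M}H$.
\end{enumerate}
Lemma~\ref{lem:compare} then yields $A\equiv\bigvee_MC_M$, as desired.

Let $w$ be the least value of a cold reply to $M$. By Lemma~\ref{lem:block},
$w\le d$. By the induction hypothesis, every hot reply is equivalent to a member
of $\cL_{d-1}$. Let $e$ be the least of these, with $e=\infty$ if there are no
hot replies.

\caze1{$w\le e$.}
Let $C_M$ be the meet ($\wedge$) of the non-idle replies to $M$; the induction
hypothesis applies to each of them. Playing $M$ alone guarantees Lister
$\pr{C_M}H$, which proves (i). For (ii), take any non-idle reply $A'$, and use
\eqref{eq:reply} to choose $H'\in N$ with $\pr{A'}{H'}\le\pr{A'}H$. Painter may
answer $(A',H')$ unless both are hot. If both are hot, then $H'$ is a $0$-piece,
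and Painter replaces $A'$ by a cold reply of value $w$. The result has value
$w+\spo(H')\le\spo(A')+\spo(H')=\pr{A'}{H'}$. Thus $(M,N)$ has value at most
$\pr{A'}H$ for every such $A'$.

\caze2{$e<w$.}
Every cold reply $A'$ satisfies $A'\ge w\ge e$. Hence $(M,N)$ has value
\[
\min\Bigl\{\min_{H'\in N\text{ cold}}\pr e{H'},\
\min_{H'\in N\text{ hot}}\bigl(w+\spo(H')\bigr)\Bigr\}.
\]
The corresponding move of the pair $\br we,H$ has the same value. Therefore
$\br we\preceq A$, and $C_M=\br we\vee0$ satisfies (i) and (ii). Also
$\lfloor e\rfloor\le\spo(A)=0$.

If $w\le0$ or $e\le-1$, then $C_M\equiv0$, because $\br we\le w$ and
$\br we\preceq e+1$. Otherwise $e$ is $-\hf$, $0$, or $\hf$. Then $C_M$ is
equivalent to $W$, $L$, or $P$ when $w=1$, and to $R$, $Q$, or $T$ when $w=2$.
For $d=1$, only $L$ can occur among these six.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Part (c) is Theorem~\ref{thm:types}, since $\spo(G)=\pr AH$.

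We have $\pr LL=1$, since $L\le1$ and marking both copies forces a cold reply.
Thus
\begin{equation}\label{eq:floor}
\pr ef=\lfloor e+f\rfloor\qquad\text{for }e,f\in\hf\mathbb Z .
\end{equation}
Each hub $H$ is equivalent to some $h(H)\in\hf\mathbb Z$, which is again a hub.
Hence $\pr AB=\lfloor h(A)+h(B)\rfloor$ for hubs $A$ and $B$. From $\spo(K_2)=3$
we get $h(K)=\frac32$. Thus $h(A)=\spo(A)+\hf$ when the port $a$ is critical in
$A$, and $h(A)=\spo(A)$ otherwise. This proves (a).

By Theorem~\ref{thm:PW}, $\spo(K_{1,r})=r+1+u_r$, so the center of $K_{1,r}$ is
critical exactly when $r+1$ is triangular. With its center as port, the star is
then equivalent to $K+r+u_r$. Otherwise it is equivalent to the integer
$r+1+u_r$. The rest of $G$ is a hub, so (b) follows.
\end{proof}

\begin{example}\label{ex}
Two nonadjacent ports carrying $L$ form a piece of type $P\vee Q$, since the
moves have $(w,e)=(1,\hf)$ and $(w,e)=(2,0)$. The graph $K_2$ with both vertices
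as ports has type $T$, since marking both gives $(w,e)=(2,\hf)$ after shifting
by $-3$. Thus a pendant triangle has type $T$, while a leaf has type $L$.
\end{example}

Next we classify the other side of the cut. Say that $\tau\in\cL_2$ \emph{beats}
a hub $H$ if $\pr\tau H>\spo(H)$. The games that beat $H$ include $1$, exclude
$0$, and are closed upward and under $\wedge$. Hence there is a least one, the
\emph{need} $\nu(H)$. It is $T-1$, or $1$, or one of the eight types other than
$0$ and $T$. Shifting shows that for all $\tau\in\cL_2$ and $j\in\mathbb Z$,
\begin{equation}\label{eq:need}
\pr\tau H>\spo(H)+j\quad\text{if and only if}\quad\tau\succeq\nu(H)+j .
\end{equation}
For each possible need $\nu$, define a \emph{model} $H_\nu$ as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l@{\qquad\qquad}c|l}
\nu&H_\nu&\nu&H_\nu\\\hline
T-1&\br{\frac32}0 & Q&\br1{-1}\vee\br00\\
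R&\br{\frac32}{-1}\vee\br10 & T\wedge1&\br\hf{-1}\vee\br00\\
L&\br10 & 1&\br00\\
P\wedge Q&\br\hf0\vee\br1{-1} & W&H_{T-1}\wedge(H_1+1)\\
P&\br\hf0 & P\vee Q&H_P\wedge H_Q
\end{array}
\]
The models other than $H_W$ and $H_{P\vee Q}$ are \emph{simple}. Each move of a
simple model has the form $\br fy$ with $y\in\{-1,0\}$ and $y\le f\le y+3$. Since
$y\le f$, Painter loses nothing by choosing the hot reply whenever it is legal.

\begin{lemma}\label{lem:model}
The model $H_\nu$ is tame and has value $0$ and need $\nu$.
\end{lemma}
\begin{proof}
The values are immediate. For tameness, every move $\br fy$ of a simple model
$H$ has $f\le1\le H+1$, except when $f=\frac32$. In that case $L\le H$, so again
$f\le H+1$.

Let $H$ be simple, and let $X=\br we$ with $w\in\{1,2\}$ and
$e\in\{-\hf,0,\hf\}$. We claim that $\pr XH\ge1$ if and only if $H$ has a move
$\br fy$ with $w+y\ge1$ and $e+f\ge1$. By \eqref{eq:floor}, the joint move has
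value $\min\{w+y,\lfloor e+f\rfloor\}$. A move in $H$ alone has value at most
$\spo(X)+y\le0$. The move in $X$ alone has value at most $\pr eH$, which settles
the claim for $e\le0$. If $e=\hf$ and $\pr LH\ge1$, then the case $X=L$ supplies
a move with $y=0$ and $f\ge1$, so the claim holds here too.

Against $W$, $R$, or $P\vee Q$, a move in $H$ alone again has value at most $0$.
Such a join therefore beats $H$ exactly when one of its two terms has positive
value against $H$. In summary, the games below beat $H$ exactly when $H$ has a
move of the stated kind:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
T-1,\ W&R&L&P&Q&T\\\hline
y=0,\ f=\frac32&f=\frac32&y=0,\ f\ge1&y=0,\ f\ge\hf&f\ge1&f\ge\hf
\end{array}
\]
This gives the needs of the simple models. By Lemma~\ref{lem:compare}(b) and
\eqref{eq:need}, the other two models have needs $(T-1)\vee0$ and $P\vee Q$.
\end{proof}

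In particular, no two of the ten types are equivalent. Combining
Theorem~\ref{thm:types}, \eqref{eq:need}, and Lemma~\ref{lem:model} gives the
two facts used by our algorithms.

\begin{corollary}\label{cor:replace}
Let $A$ be a $2$-piece. For every hub $H$,
$\pr AH=\pr A{H_{\nu(H)}}+\spo(H)$. Moreover, the ten numbers $\pr A{H_\nu}$
determine the type and the value of $A$.
\end{corollary}

\section{Main Result}

In a cactus, the part of the graph hanging from a vertex of a cycle is a hub,
and the rest is a $2$-piece. Corollary~\ref{cor:replace} thus turns a cycle into
a cycle of models. We first evaluate such cycles, and then we combine the blocks
that meet at a vertex.

A \emph{word} is a path network with at least two nodes, each carrying a model.
A \emph{setting} is a network $Y$ with two specified nodes $a$ and $b$, possibly
equal, that carry tame games. For a word $\xi$, form $Y(\xi)$ by joining the
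first node of $\xi$ to $a$ and the last node to $b$.

\begin{lemma}\label{lem:thread}
There is a constant $m_0$ with the following property. Given a word $\xi$, one
can find in linear time a word $\eta$ of length at most $m_0$ and an integer $c$
such that $\spo(Y(\xi))=\spo(Y(\eta))+c$ for every setting $Y$.
\end{lemma}
\begin{proof}
For every path $\xi$ of tame games,
\begin{equation}\label{eq:cut}
\spo(\xi)+\spo(Y)\le\spo(Y(\xi))\le\spo(\xi)+\spo(Y)+2 .
\end{equation}
For the upper bound, Painter answers optimally in $Y$ and in $\xi$, except that
a hot reply at $a$ or $b$ makes him keep the adjacent end of $\xi$ cold. By
Lemma~\ref{lem:block} this costs at most $1$ for each such end, and it happens
at most once per end.

Call two words \emph{similar} if $\spo(Y(\xi))-\spo(\xi)$ is the same for both
in every setting. We assign to each word a computable \emph{signature}, taken
from a fixed finite set, so that words with equal signatures are similar.

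First let all models in $\xi$ be simple. Suppose that Lister plays a move $M$ in
$\xi$ together with a move or pass $N$ in $Y$. A reply $Y'$ to $N$ forbids hot
replies at some set $J$ of ends of $\xi$. We may assume that Painter's set $I$
of hot nodes in $\xi$ is a maximal independent set of marked nodes outside $J$.
Let $\xi'$ be the resulting path, and let $c=\spo(\xi')-\spo(\xi)$. Set
$\alpha=1$ if $\xi'$ has type $L$ when its first node is its only port, and set
$\alpha=0$ otherwise. Define $\beta$ in the same way for the last node.

If $I\ne\varnothing$, then $\xi'$ has an integer node. If $I=\varnothing$, then
$J\ne\varnothing$, so $a$ or $b$ now carries an integer. Edges at integer nodes
may be ignored, so in both cases $\xi'$ consists of parts joined to $Y'$ by at
most one edge each. By Theorem~\ref{thm:types} with $d=1$, the new position has
value
\[
\spo(\xi)+c+\spo(Y'_{\alpha\beta}),
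\]
where $Y'_{\alpha\beta}$ is $Y'$ with $\alpha$ copies of $L$ attached to $a$ and
$\beta$ copies attached to $b$.

Only boundedly many values of $c$ matter. By Lemma~\ref{lem:block}, for every
$J$ some choice of $I$ has $c\le2$. The attached copies of $L$ add between $0$
and $2$, so a choice with $c>4$ is never optimal for Painter. Next, call $M$
\emph{useless} if some choice of $J$ and $I$ has $c\le-9$. Making both ends cold
in that reply raises $c$ by at most $6$ and makes the reply legal for every $J$.
By \eqref{eq:cut}, a useless $M$ is never part of an optimal move for Lister.

The \emph{record} of $M$ is the set of all quadruples $(J,c,\alpha,\beta)$ that
arise with $c\le4$. Together with $Y$ and $N$, it determines the value of
$(M,N)$ minus $\spo(\xi)$. The signature of $\xi$ is the set of records of its
moves that are not useless. Here $-8\le c\le4$, so there are finitely many
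signatures. Words with equal signatures are similar, by induction on the height
of $Y$. Indeed, an optimal move that marks one word is matched by a move of the
other word with the same record, and moves in $Y$ alone are covered by the
induction hypothesis.

For a general word $\xi$, a \emph{resolution} $\rho$ replaces each non-simple
model by one of its two terms. It is a shift of a word of simple models. By
Lemma~\ref{lem:compare}(b), $\spo(Y(\xi))=\min_\rho\spo(Y(\rho))$ and
$\spo(\xi)=\min_\rho\spo(\rho)$. By \eqref{eq:cut}, only resolutions with
$\spo(\rho)\le\spo(\xi)+2$ matter. For each of these, form the pair consisting
of $\spo(\rho)-\spo(\xi)$ and the signature of $\rho$. The set of these pairs
serves as the signature of $\xi$.

Now read the given word from left to right. Maintain a shortened version of the
part already read, in which the prefixes of length at least $2$ have distinct
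signatures. Its length is therefore bounded. If appending the next model repeats
a signature, return to the earlier prefix with that signature and record the
difference of the two values. This is valid because the unread part together
with $Y$ is a setting. Each step examines words of bounded length and so takes
constant time.
\end{proof}

The next lemma shows that the type $R$ plays no role in cacti.

\begin{lemma}\label{lem:noR}
In a cycle of models of length at least $3$, replacing $H_R$ by $H_L$ at one
node does not change the value. Consequently, no word with its ends as ports has
type $R$.
\end{lemma}
\begin{proof}
By taking resolutions, we may assume that all models are simple. Call a node
\emph{bad} for a given move if Lister plays $\br{\frac32}{-1}$ there. Every
other move $\br fy$ of a simple model has $f\le y+2$. Let $M$ be an optimal
first move with the fewest bad nodes. We claim that it has none.

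Suppose that all $n$ nodes are bad. By making a maximum independent set hot,
Painter obtains the value $0$ for even $n$ and $2$ for odd $n$. Playing $\br10$
everywhere instead guarantees $\lceil n/2\rceil\ge2$, contrary to the choice of
$M$.

Hence if there is a bad node, then some bad node $x$ has a neighbor $z$ that is
not bad. Let $x'$ be the other neighbor of $x$. Obtain $M'$ from $M$ by playing
$\br10$ at $x$, and also at $x'$ if $x'$ is bad. Let $I$ be the hot set of an
optimal reply to $M'$, chosen to be a maximal independent set of marked nodes.
It suffices to find a reply to $M$ of no greater value, for then $M'$ is also
optimal.

\caze1{$x'$ is not bad.}
If $x\in I$, use $I$ again. Do the same if both neighbors of $x$ lie in $I$,
since $x$ then contributes $1$ under either move. Otherwise exactly one neighbor
lies in $I$, say $z$, and we use $I-z+x$. The game at $x$ falls from $1$ to
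$-1$, while the game at $z$ rises by at most $2$.

\caze2{$x'$ is bad.}
If $I$ contains $x$ or $x'$, use $I$ again. The games $0$ and $1$ at these two
nodes become $-1$ and $\frac32$, and $\frac32\le2$. Otherwise $I$ contains $z$
and the other neighbor of $x'$, which may equal $z$. Use $I-z+x$. If the move at
$z$ is $\br fy$, then the games at $z,x,x'$ change from $y,1,1$ to
$f,-1,\frac32$. Increase $f$ to the integer $y+2$. Now both neighbors of $x'$
carry integers, so the three nodes contribute $y+2$, as before.

\smallskip
This proves the claim, so $M$ is still available after $H_R$ is replaced by
$H_L$ at a node $v$. If $M$ marks $v$, then its replies are unchanged.
Otherwise, a maximal hot set leaves an integer somewhere on the cycle. By
Theorem~\ref{thm:types} and Example~\ref{ex}, the nodes other than $v$ then act
on $v$ as a shift of $0$, $L$, or $P\vee Q$. By \eqref{eq:need}, $H_R$ and $H_L$
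have equal values against these games. Thus $M$ keeps its value. Since
$H_L\le H_R$, the value of the cycle is unchanged. The last statement follows
from $\pr R{H_R}=1$ and $\pr R{H_L}=0$.
\end{proof}

For a multiset $\cX$ of types, let $1+g(\cX)$ be the value of the star network
with $K$ at its center and the members of $\cX$ at its leaves. Suppose that the
components $A_1,\dots,A_m$ of $G-v$ each contain at most two neighbors of $v$,
and let $\cX$ list their types. Replacing the components one at a time by means
of Theorem~\ref{thm:types} gives
\begin{equation}\label{eq:vertex}
\spo(G)=\spo(G-v)+1+g(\cX).
\end{equation}
Members of type $0$ may be dropped, $P\vee Q$ may be replaced by two copies of
$L$, and a meet gives the smaller of the values for its two terms. Apart from
$R$, this leaves five types. Let
$q_\ell=\sum_{i=1}^\ell\lceil i/2\rceil=\lfloor(\ell+1)^2/4\rfloor$.

\begin{theorem}\label{thm:star}
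Let $\cX$ consist of $n_\tau$ copies of each $\tau\in\{W,L,P,Q,T\}$. Put
$b=\min\{n_W,1\}$ and
\[
\omega=n_L+2n_P+2n_Q+3n_T+b,\qquad \pi=n_L+2n_P+n_Q+2n_T+b .
\]
For $\ell\ge1$, we have $g(\cX)\ge\ell$ if and only if all of the following
hold:
\begin{enumerate}
\item[\rm(a)] $\omega\ge t_\ell$;
\item[\rm(b)] $\pi\ge q_\ell$;
\item[\rm(c)] if $\ell$ is odd, $\ell\ge3$, and $n_L=n_P=0$, then
$\omega>t_\ell$;
\item[\rm(d)] if $\ell=2$, then $\cX$ is not the two-element multiset $\{P,W\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Say that Lister \emph{uses} a member of $\cX$ when she plays its move $\br we$,
and call $w$ its \emph{weight}. Thus $W,L,P$ have weight $1$, and $Q,T$ have
weight $2$. She may also discard a copy of $W$ by playing its other move.

Suppose that she marks the center and uses a set $S$ containing $j$ copies of
$W$. Painter either makes the center hot or, without loss, makes all of $S$ hot.
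In the second case the used copies of $L$ and $Q$ disappear, those of $P$ and
$T$ become $L$, and those of $W$ become $L-1$. Let $\cX'$ be the resulting
multiset of types, with parameters $\omega'$ and $\pi'$. The move guarantees
$g(\cX)\ge\ell$ exactly when
\begin{equation}\label{eq:round}
S\text{ has total weight at least }\ell\qquad\text{and}\qquad
g(\cX')\ge\ell-1+j .
\end{equation}
Using a member other than $W$ lowers $\omega$ by its weight and lowers $\pi$ by
$1$. Using $W$ raises each by at most $1$. Always $g\ge0$, and \eqref{eq:round}
shows that $g(\cX)\ge1$ for every nonempty $\cX$. This settles $\ell=1$, so
assume $\ell\ge2$.

\medskip\noindent{\bf Necessity.}
We use induction on the sum of the heights of the members. Let $g(\cX)\ge\ell$,
and consider an optimal first move. Suppose that it does not mark the center.
Painter chooses hot replies wherever possible. Since $L-1\le0$, we obtain a
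multiset with $g\ge\ell$ by deleting members of $\cX$ and changing copies of $P$
or $T$ to $L$. It satisfies (a)--(c) by the induction hypothesis. So does $\cX$,
since none of these changes raises $\omega$ or $\pi$, and creating a copy of $L$
strictly lowers $\omega$.

Now suppose that the center is marked, so \eqref{eq:round} holds. If $j=0$, then
$\omega\ge t_{\ell-1}+\ell=t_\ell$ and
$\pi\ge q_{\ell-1}+\lceil\ell/2\rceil=q_\ell$. In the situation of (c), the
weight of $S$ is even and hence exceeds $\ell$, so $\omega>t_\ell$. If $j\ge1$,
then
\[
\omega\ge\omega'+\ell-2j\ge t_{\ell+j-1}+\ell-2j\ge t_\ell+\ell-2,
\]
which gives (a) and (c). For $j=1$, some member other than $W$ is used, so
$\pi\ge\pi'\ge q_\ell$. For $j\ge2$, we have
$\pi\ge q_{\ell+j-1}-j\ge q_\ell+2(j-1)-j\ge q_\ell$. Thus (b) holds.

For (d), let $\cX=\{P,W\}$ and $\ell=2$. A move avoiding the center leads as
above to a multiset with $\omega\le2$. A move satisfying \eqref{eq:round} must
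use both members, and it then requires $g(\{L,L\})\ge2$. Both possibilities
violate (a).

\medskip\noindent{\bf Sufficiency.}
We use induction on $\ell$. Let $\ell=2$. If some set avoiding $W$ has weight
exactly $2$, then using it leaves $\omega'\ge1$, which suffices. Otherwise, (a)
and (d) force $\cX$ to consist of one $P$ and at least two copies of $W$. Using
$P$ and one $W$ leaves a multiset containing $\{L,L,W\}$, which has $g\ge2$ by
the preceding case.

Let $\ell\ge3$. The members other than $W$ have total weight at least
$(t_\ell-1)/2$, which exceeds $\ell-1$. Form $S$ as follows. First take as many
members of weight $2$ as possible, up to $\lfloor\ell/2\rfloor$, preferring $T$
to $Q$. Then bring the weight to exactly $\ell$ with copies of $P$ and $L$,
preferring $P$. This can fail only when $\ell$ is odd and $n_L=n_P=0$; in that
case take one more member of weight $2$. By \eqref{eq:round}, it suffices to
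check (a)--(d) for $\cX'$ and $\ell-1$.

Condition (a) follows from (a) and (c) for $\cX$. For (b), either
$|S|=\lceil\ell/2\rceil$, so that $\pi'\ge q_{\ell-1}$, or no member of weight
$2$ remains, so that $\pi'=\omega'\ge t_{\ell-1}\ge q_{\ell-1}$. For (c), suppose
that $\ell-1\ge3$ and $\cX'$ contains neither $L$ nor $P$. Then no $T$ was used,
so $\cX$ has no $T$. Hence $\cX'$ contains only copies of $Q$ and $W$, and
\[
\omega'=2\pi'-b\ge2q_{\ell-1}-1=t_{\ell-1}+\lceil(\ell-1)/2\rceil-1>t_{\ell-1}.
\]
For (d), let $\ell=3$. If $\cX'$ contains $P$, then a copy of $P$ was also used,
since $3$ is odd. Thus $\cX'$ contains $L$.
\end{proof}

When all members have type $L$, Theorem~\ref{thm:star} gives $g=u_{n_L}$, the
formula for stars. Allowing triangles already shows the effect of (c).

\begin{corollary}
Let $G$ consist of $p$ triangles and $r$ pendant edges sharing one vertex. Then
$\spo(G)=3p+r+1+u_{3p+r}$, except that the value is smaller by $1$ when $r=0$
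and $3p=t_\ell$ with $\ell$ odd.
\end{corollary}
\begin{proof}
Apply \eqref{eq:vertex} and Example~\ref{ex}. Here $\omega=3p+r$ and
$\pi\ge2\omega/3$. Since $\lceil2t_\ell/3\rceil\ge q_\ell$, condition (a) implies
(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\spo$ is additive over components, assume that $G$ is connected, and
choose a root. For a vertex $v$, let $G_v$ be the subgraph induced by the
vertices all of whose paths to the root contain $v$. View $G_v$ as a hub with
port $v$. Working toward the root, we compute the value and the need of each
$G_v$, without distinguishing the needs $R$ and $L$.

Each component $A$ of $G_v-v$ corresponds to one block of $G_v$ containing $v$.
If the block is an edge $vx$, then $A=G_x$. Its value is known, and its type is
$L$ if $\nu(G_x)\preceq L$ and $0$ otherwise.

Suppose that the block is a cycle $vx_1\cdots x_m$. To compute $\pr A{H_\nu}$,
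replace the hubs $G_{x_1},\dots,G_{x_m}$ one at a time by their models, using
Corollary~\ref{cor:replace}. By Lemma~\ref{lem:noR}, we may use $H_L$ in place
of $H_R$ for these hubs. Shorten the resulting word by Lemma~\ref{lem:thread},
and evaluate the remaining cycle of bounded length exhaustively. Doing this for
all ten $\nu$ gives the value and type of $A$ in time $O(m)$. By
Lemma~\ref{lem:noR}, the type is not $R$.

Let $\cX$ list the types of the components of $G_v-v$. Equation
\eqref{eq:vertex} gives $\spo(G_v)$, and the same replacements give
\[
\pr\tau{G_v}-\spo(G_v)=g(\cX\cup\{\tau\})-g(\cX).
\]
Evaluating this for the nine types $\tau\ne R$ determines $\nu(G_v)$ by
\eqref{eq:need}, except for the distinction between $R$ and $L$.

It remains to bound the time for evaluating $g$. We must minimize over the ways
of replacing each meet by one of its terms. For the copies of $T\wedge1$, only
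the number replaced by $1$ matters. By Theorem~\ref{thm:star}, changing a $P$ to
$Q$ cannot increase $g$ unless the multiset is $\{P,W\}$. Hence it suffices to
replace all copies of $P\wedge Q$ by $P$ or all by $Q$. This leaves
$O(d_G(v)+1)$ multisets, each described by five counts. After tabulating the
inverses of $\ell\mapsto t_\ell$ and $\ell\mapsto q_\ell$ once, each is evaluated
in constant time. The blocks can be found in linear time, and a cactus has
$O(|V(G)|)$ edges, so the total time is linear.
\end{proof}

\section{Graphs with Few Branch Vertices}

Corollary~\ref{cor:replace} and Lemma~\ref{lem:thread} do not require the graph
to be a cactus. We use them to reduce everything other than the branch vertices
to parts of bounded size.

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
Again assume that $G$ is connected and rooted, and define $G_v$ as above.
Working toward the root, we construct a network $Z_v$ with port $v$ such that
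$\pr{Z_v}X=\pr{G_v}X$ for every game $X$. Up to a shift, $Z_v$ consists of a
\emph{core} and at most $|V(G_v)|$ \emph{attachments}. The core nodes carry $K$;
they are $v$ and some branch vertices in the $2$-edge-connected component of
$v$. Thus there are at most $k+1$ of them. An attachment is a path of at most
$m_0$ models, joined to the rest by at most two edges, which go from its ends to
the core.

We first show that $\pr{Z_v}\tau$ can be computed in polynomial time for each
type $\tau$. Up to shifts, an attachment has boundedly many possible positions.
Classify the attachments by their current position and their edges to the core.
The number of classes is bounded in terms of $k$. Up to a shift, a position of
the whole game is specified by the set of uncolored core nodes, the position of
$\tau$, and the number of attachments in each class. Hence there are polynomially
many positions. On the attachments, a move is specified by how many in each class
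receive each possible move, and a reply is specified by how many of these receive
each possible reply. Together with the choices at the core and at $\tau$, these
counts determine legality, the next position, and the shift. So the recursion
defining the value, restricted to non-idle replies, has polynomial size. In
particular, from $Z_v$ we obtain $\spo(G_v)$ and $\nu(G_v)$.

To construct $Z_v$, treat each block $D$ of $G_v$ containing $v$ as follows. Let
$x$ be a vertex of $D$ other than $v$. If $d_D(x)\le2$, replace $G_x$ by its model
and a shift, using Corollary~\ref{cor:replace}. If $d_D(x)\ge3$, replace $G_x$ by
$Z_x$; here $x$ is a branch vertex in the same $2$-edge-connected component as
$v$. The new models form paths whose ends are adjacent to core nodes, or a single
pendant node when $D$ is an edge. Shorten each path of more than $m_0$ nodes by
Lemma~\ref{lem:thread}. All these replacements remain valid when an arbitrary
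game $X$ is attached at $v$, so the result is the required network $Z_v$. At the
root we obtain $\spo(G)$.
\end{proof}

The degree of this polynomial depends on $k$. We do not know whether that
dependence can be removed, nor whether $\spo$ can be computed in polynomial time
on all outerplanar graphs.

\end{document}
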